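\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Relatively Minimal 3-Folds with Non-Solvable Group]
{Relatively Minimal Projective 3-Folds with Non-Solvable Automorphism Group}
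\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the extremal contractions of fiber type of normal
$\QQ$-factorial complex projective 3-folds whose connected
automorphism group is not solvable. Kebekus treated the case where the
singularities are terminal and a linear algebraic group acts with an
open orbit. We remove both hypotheses. In particular, we obtain an
explicit list of all 3-dimensional Mori fiber spaces with non-solvable
connected automorphism group. It includes an infinite family of smooth
quasihomogeneous varieties that is absent from the earlier list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program respects the action of a connected algebraic
group. If the group acts faithfully and is not solvable, then the
variety is uniruled, and the program ends with an extremal contraction
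of fiber type. Kebekus \cite{KebA} classified these end products in
dimension three under two additional hypotheses: the singularities are
terminal, and a linear algebraic group acts with an open orbit. Here
we carry out the classification without either hypothesis.

We work over $\CC$. A \emph{relatively minimal model} is a surjective
morphism $\phi:X\to Y$ of normal projective varieties, with connected
fibers, such that $\dim Y<\dim X$, $X$ is $\QQ$-factorial,
$\rho(X/Y)=1$ and $-K_X$ is $\phi$-ample. Nothing else is required of
the singularities. If they are terminal, $\phi$ is a \emph{Mori fiber
space}. The group $\Aut^0(X)$ is non-solvable precisely if $S:=SL_2$
acts non-trivially on $X$, and such an action descends to $Y$
\cite[prop.~4.2.1]{BSU}.

The following varieties appear in the classification. Throughout, $C$
is a smooth projective curve of any genus, $\Sigma_n$ is a Hirzebruch
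surface, and $B<S$ is the Borel group of upper triangular matrices.

\begin{itemize}
\item The \emph{cone, quadric and Veronese degenerations}
$X(\Delta)\to C$ of section~\ref{sec:deg}. They depend on a
$\QQ$-divisor $\Delta$ on $C$, and their general fibers are
$\PP(1,1,n)$, a smooth quadric and $\PP^2$, respectively. If $C=\PP^1$
and $\Delta$ satisfies the inequalities \eqref{eq:fano}, contracting
one divisor gives a Fano variety, the \emph{blown-down degeneration}.

\item The compactifications $X(\Gamma,p,\varepsilon)$ of $S/\Gamma$
constructed in section~\ref{sec:comp}. Here $\Gamma<S$ is finite,
$p\in\PP^1$, and $\varepsilon\in[0,2]$ is a rational number smaller
than the cardinality of the $\Gamma$-orbit of $p$.

\item The \emph{weighted bundles} over $\PP^1\times C$ and $\Sigma_n$,
which are listed in table~\ref{tab}. They give rise to the
\emph{blown-down bundles} over $\PP(1,1,n)$ and to the \emph{quotient
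bundles} over $\PP^2$; see sections~\ref{sec:cones} and
\ref{sec:plane}.

\item Three special kinds of these bundles, described in
section~\ref{sec:term}: the \emph{twisted bundles}
$\PP(\mathcal E_\Theta)$, obtained by modifying the trivial bundle
along an invariant effective divisor $\Theta$; the \emph{Schwarzenberger
bundles} over $\PP^2$; and the toric \emph{singular bundles} over
$\PP(1,1,2)$.
\end{itemize}

\begin{thm}\label{thm:general}
Let $\phi:X\to Y$ be a 3-dimensional relatively minimal model on which
$S$ acts non-trivially. Then $\phi$ is equivariantly isomorphic to one
of the following.
\begin{itemize}
\item If $Y$ is a point: a variety $X(\Gamma,p,\varepsilon)$ or a
blown-down degeneration.

\item If $\dim Y=1$: a cone, quadric or Veronese degeneration, or a
homogeneous bundle $S\times_BZ\to\PP^1$, where $Z$ is a normal
$\QQ$-factorial del Pezzo surface of Picard number one with any action
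of $B$.

\item If $\dim Y=2$: a product $Y\times\PP^1$ with $Y$ any
$\QQ$-factorial surface, a weighted bundle, a blown-down bundle or a
quotient bundle.
\end{itemize}
Conversely, all of these are relatively minimal models.
\end{thm}

In the terminal case the parameters become integral, and the list
takes the following form.

\begin{thm}\label{thm:terminal}
The 3-dimensional Mori fiber spaces $X\to Y$ for which $\Aut^0(X)$ is
not solvable are exactly the following.
\begin{itemize}
\item If $Y$ is a point: $\PP^3$, the smooth quadric, the quintic del
Pezzo threefold, the Mukai--Umemura threefold, $\PP(1,1,1,2)$ and
$\PP(1,1,2,3)$.

\item If $Y=C$ is a curve:
\begin{itemize}
\item the $\PP^2$-bundles over $\PP^1$, and the bundles
$\PP(\OO\oplus\mathcal L\oplus\mathcal L)$ with $\mathcal L\in\Pic(C)$;
\item the quadric fibrations $\{4xz-y^2=gw^2\}$ in the bundle of lines
of $\OO^{\oplus3}\oplus\mathcal L^{-1}$, where $g\in H^0(C,\mathcal L^2)$ is
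not the square of a section of $\mathcal L$;
\item the Veronese degenerations $X(\Delta)$, where $\Delta$ is an
effective integral divisor. The fiber is $\PP(1,1,4)$ over the points
of $\Delta$ and $\PP^2$ elsewhere.
\end{itemize}

\item If $\dim Y=2$:
\begin{itemize}
\item $Y\times\PP^1$ for any smooth $Y$, and $\PP^1\times
Z\to\PP^1\times C$ for any $\PP^1$-bundle $Z\to C$;
\item the split $\PP^1$-bundles and the twisted bundles over
$\PP^1\times C$, over $\Sigma_n$ with $n\geq1$, and over $\PP^2$;
\item the Schwarzenberger bundles and their pull-backs to $\Sigma_0$;
\item the singular bundles over $\PP(1,1,2)$.
\end{itemize}
\end{itemize}
\end{thm}

The varieties considered by Kebekus are easily read off.

\begin{cor}\label{cor:qh}
A variety in theorem~\ref{thm:terminal} is quasihomogeneous under a
linear algebraic group if and only if it satisfies those of the
following conditions that apply to it.
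\begin{enumerate}
\item The factor $Y$ of $Y\times\PP^1$ is quasihomogeneous under a
linear algebraic group.
\item The curve $C$ is rational.
\item The zero set of $g$, the support of $\Delta$, or the image of
$\Theta$ in $C$ consists of at most two points.
\end{enumerate}
\end{cor}

In particular, the twisted bundles over $\PP^1\times\PP^1$ for which
$\Theta$ has one or two components are quasihomogeneous. We show in
section~\ref{sec:qh} that they have to be added to the list in
\cite[thm.~1.1]{KebA}; our references are to the arXiv version of that
paper.

Earlier work is best sorted by the dimension of the general $S$-orbit.
Smooth minimal compactifications of $S/\Gamma$ were studied by Mukai
and Umemura \cite{MU}, Umemura \cite{Ume} and Nakano \cite{Nak89}. For
2-dimensional orbits, Nakano \cite{Nak98} gave the birational
classification and found the relatively minimal models without fixed
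points. The affine case was studied by Arzhantsev \cite{Arz} and
Kebekus \cite{KebB}, and our local equations \eqref{eq:local} appear in
\cite{KebA,KebB}. The six Fano varieties of theorem~\ref{thm:terminal}
are known from \cite{KebA,KebB}, and we quote this part.

More recently, Blanc, Fanelli and Terpereau \cite{BFT1,BFT2}, Fong
\cite{Fong}, and Fong and Zimmermann \cite{FZ} studied Mori fiber
spaces up to equivariant birational maps, in order to find the maximal
connected algebraic groups of birational transformations. Most of the
terminal examples occur in one of the papers cited, and we claim no
novelty for them individually. For instance, the quadric fibrations
over $\PP^1$ are the Umemura quadric fibrations of \cite{BFT2}. Our
contribution is the complete biregular classification, with no
assumption on fixed points, orbits, singularities, rationality or
maximality of the group.

The proof rests on the fact that a relatively minimal model is
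determined by the valuations of its prime divisors. The use of
invariant valuations comes from Luna and Vust \cite{LV}; see \cite{Tim}
and \cite{Lan} for the general theory of such actions. The description
of graded rings by $\QQ$-divisors is that of Demazure \cite{Dem}.

Two questions are left aside. We do not list the del Pezzo surfaces $Z$
of theorem~\ref{thm:general}; all of them occur, because $B$ may act
trivially. Nor do we classify the quasihomogeneous models with solvable
automorphism group.

\section{Minimal Models over Curves}

We begin with four lemmas which are used for bases of all dimensions.

\begin{notation}
Let $T<B$ be the diagonal torus, $N$ its normalizer in $S$, and $U$ the
unipotent radical of $B$. Put $U_n:=\mu_nU$, where $\mu_n<T$ has order
$n$. Up to conjugacy, the proper subgroups of $S$ of positive dimension
are $B$, $U_n$, $T$ and $N$. The irreducible representation of
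dimension $m+1$ is denoted by $V_m$.

A prime divisor is \emph{horizontal} if it dominates the base, and
\emph{vertical} otherwise. Valuations take values in $\QQ$ and are
trivial on $\CC$. A birational map of normal varieties is an
isomorphism in codimension one if and only if the prime divisors on
both sides define the same valuations, up to scaling.
\end{notation}

The first assertion below is the homology lemma of \cite{KebA}.

\begin{lem}\label{lem:hom}
Let $\phi:X\to Y$ be a relatively minimal model.
\begin{enumerate}
\item Horizontal prime divisors are $\phi$-ample. Every vertical prime
divisor is the set-theoretic preimage of a prime divisor of $Y$.
\item Let $X'$ be a normal projective variety over $Y$. If a birational
map $X\dashrightarrow X'$ over $Y$ is an isomorphism in codimension
one, then it is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
All contracted curves are numerically proportional. A horizontal
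divisor is positive on some curve in a general fiber, so it is
$\phi$-ample. A vertical prime divisor $E$ misses the general fiber, so
it has degree zero on all contracted curves. As the fibers are
connected, $E=\phi^{-1}(\phi(E))$. Choose a prime divisor
$P\supset\phi(E)$ of $Y$. Some prime divisor $E'$ maps onto $P$, and
then $E'=\phi^{-1}(P)\supset E$. Hence $E=E'$.

For (2), take an ample prime divisor on $X'$. It is horizontal, so its
strict transform $H$ on $X$ is $\phi$-ample. Thus $X$ and $X'$ are both
equal to $\Proj_Y\bigoplus_k\phi_*\OO(kH)$.
\end{proof}

\begin{lem}\label{lem:crit}
Let $\phi:X\to Y$ be a surjective morphism of normal projective
varieties with connected fibers of positive dimension, and let $Y$ be
$\QQ$-factorial. Assume that every vertical prime divisor is the
preimage of a prime divisor, and that the class group of the generic
fiber has rank one. Then $X$ is $\QQ$-factorial and $\rho(X/Y)=1$.
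\end{lem}
\begin{proof}
The space $\Cl(X)\otimes\QQ$ is spanned by one ample class and by
pull-backs of Cartier divisors on $Y$.
\end{proof}

\begin{lem}\label{lem:fix}
Let $X$ be a normal projective $S$-variety.
\begin{enumerate}
\item Every fixed point lies in the complement of some invariant
effective ample divisor.
\item If the general orbit is a curve, then $X\cong\PP^1\times X^B$,
with $S$ acting on the first factor.
\end{enumerate}
\end{lem}
\begin{proof}
Take a linearized very ample line bundle. Evaluation of sections at a
fixed point is a surjection onto the trivial representation. It splits,
and this gives (1).

An invariant affine open set contains no orbit $S/B$. So in (2) there
are no fixed points, and every orbit is isomorphic to $S/B$. The
morphism $S/B\times X^B\to X$ is therefore bijective. It is an
isomorphism because $X$ is normal.
\end{proof}

An $S$-variety with an equivariant morphism to $S/B=\PP^1$ is the
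homogeneous bundle $S\times_BZ$, where $Z$ is the fiber over the base
point.

\begin{lem}\label{lem:bundle}
Let $Z\to W$ be an equivariant morphism of normal projective
$B$-varieties. It is a relatively minimal model if and only if
$X=S\times_BZ\to Y=S\times_BW$ is one. If $Z$ is a surface, then $X$
is terminal if and only if $Z$ is smooth.
\end{lem}
\begin{proof}
Every line bundle on $Z$ has a $B$-linearizable power. Hence $X$ is
projective, and every line bundle on $Z$ has a power which extends to
$X$. Each curve contracted by $X\to Y$ is a translate of a curve in
$Z$. It follows that $\rho(X/Y)=\rho(Z/W)$. Moreover, $K_X|_Z=K_Z$.
The assertions about singularities hold because $X$ is covered by two
copies of $\CC\times Z$, and terminal threefold singularities are
isolated.
\end{proof}

\subsection{The Construction of the Degenerations}\label{sec:deg}

Let $K=\CC(C)$. Choose coordinates $u,v$ on $V_1$ and $x,y,z$ on $V_2$
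such that $u$ and $x$ are $B$-eigenvectors and $q=4xz-y^2$ is
invariant. Consider the following $K$-algebras $A$, each with an
integer $n$ and an element $\xi$:
\[
\begin{array}{llll}
\text{cone type:} & A=K[u,v]^{\mu_n}, & n\geq1, & \xi=u^n;\\[2pt]
\text{quadric type:} & A=K[x,y,z]/(q-g),\ g\in K^*, & n=2, & \xi=x;\\[2pt]
\text{Veronese type:} & A=\bigl(K[x,y,z]/(q-1)\bigr)^{\pm1}, & n=4, & \xi=x^2.
\end{array}
\]
The finite groups act by scalars. Apart from the vertex of the cone,
$\Spec A$ is a $K$-form of $S/U_n$, $S/T$ or $S/N$, respectively. Let
$M_m\cong V_{nm}$ be the $\CC$-span of the translates of $\xi^m$. Then
$A=\bigoplus_{m\geq0}M_m\otimes_\CC K$. For the last two types this is
the expansion in harmonic polynomials.

Call a $\QQ$-divisor $\Delta=\sum\delta_c\,c$ on $C$ \emph{admissible}
if $\dv g+2\Delta\geq0$ in the quadric type, and if $\Delta\geq0$ in
the Veronese type. In the cone type there is no condition. For
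admissible $\Delta$ put
\[
\mathcal A_m:=M_m\otimes\OO_C(\lfloor-m\Delta\rfloor),\qquad
\mathcal A:=\bigoplus_{m\geq0}\mathcal A_m,\qquad
\mathcal R:=\bigoplus_{0\leq m\leq d}\mathcal A_m\,w^d\subset A[w].
\]

First let $\Delta$ be integral, with local equation $h$. Then $\mathcal
R$ is locally the algebra generated by $w$ and $hM_1w$. Grade it by
$d$, and set $X(\Delta):=\Proj_C\mathcal R$. Locally over $C$, this
variety is a product with $\PP(1,1,n)$ in the cone type. In the other
two types it is, respectively,
\begin{equation}\label{eq:local}
\{q=gh^2w^2\}\subset\PP^3\times C
\qquad\text{and}\qquad
\{q=h\tilde w^2\}/(\tilde w\mapsto-\tilde w),\quad w=\tilde w^2.
\end{equation}
Admissibility says that $gh^2$, respectively $h$, is regular. These
varieties are normal and have irreducible fibers. They are smooth along
$D:=\{w=0\}\cong C\times\PP^1$.

For general $\Delta$, choose a Galois cover $\pi:C'\to C$ with group
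$G$ such that $\pi^*\Delta$ is integral. Then $\mathcal R$ consists of
the $G$-invariants in the corresponding algebra on $C'$. Hence
$\mathcal R$ is a finitely generated algebra, and
\[
X(\Delta):=\Proj_C\mathcal R=X(\pi^*\Delta)/G
\]
is a normal projective variety with irreducible fibers over $C$. The
complement of $D=\{w=0\}\cong C\times\PP^1$ is $\Spec_C\mathcal A$.

The generic fiber is $\PP(1,1,n)$, the quadric $\{q=gw^2\}$, or
$\PP^2$. The rulings of the quadric are defined over $K(\sqrt g)$, so
its class group has rank one if and only if $g$ is not a square. We
call $X(\Delta)\to C$ a \emph{cone, quadric or Veronese degeneration},
where for quadric degenerations we require that $g$ is not a square.
By lemma~\ref{lem:crit}, these are relatively minimal models.

\begin{lem}\label{lem:sing}
Write $\delta_c=a_c/e_c$ in lowest terms, with $e_c>0$. Along the fiber
of $D$ over $c$, the variety $X(\Delta)$ is analytically the product of
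a line with the quotient singularity $\frac1{e_c}(1,-a_c)$, and $D$
comes from a coordinate axis. A degeneration is terminal if and only if
$\Delta$ is integral and, in the cone type, $n=1$.
\end{lem}
\begin{proof}
Let $\mu_k<G$ be the stabilizer of a point over $c$, and let $t$ be a
local coordinate on $C'$ of weight one. On $X(\pi^*\Delta)$ we can use
as local coordinates $t$, the equation $w/(t^{k\delta_c}\xi w)$ of the
divisor $\{w=0\}$, and a ratio of two elements of $M_1$. Their weights
are $(1,-k\delta_c,0)$. Dividing first by the reflections
$\mu_{k/e_c}$ gives the first claim.

Consequently $X(\Delta)$ is singular along a curve unless $\Delta$ is
integral. Cones with $n\geq2$ also give a curve of singular points. For
$n=1$ and integral $\Delta$ we obtain a $\PP^2$-bundle. The
singularities in \eqref{eq:local} are $\{q=t^k\}$ and the quotients of
these by $\frac12(1,1,1,0)$. They are terminal, of types $cA_1$ and
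$cA/2$; see \cite[\S3 and \S6]{Reid}.
\end{proof}

\subsection{The Characterization of the Degenerations}

The next lemma will also be used for Fano varieties. We say that a
prime divisor \emph{lies over} $c\in C$ if its valuation restricts to a
positive multiple of $\ord_c$ on $K$.

\begin{lem}\label{lem:two}
Let $X$ be a normal projective $S$-threefold whose general orbit is a
surface, and write $K=\CC(X)^S=\CC(C)$.
\begin{enumerate}
\item The field $\CC(X)$ is equivariantly isomorphic over $K$ to the
field of fractions of one of the algebras $A$.
\item If $\nu$ is an invariant valuation, $f_i\in K$, and the elements
$b_i\in M_{m_i}$ are linearly independent, then
\[
\nu\Bigl(\sum b_i\otimes f_i\Bigr)=\min_i\bigl(m_i\nu(\xi)+\nu(f_i)\bigr).
\]
\item Assume that exactly one prime divisor of $X$ lies over each point
of $C$. Then there is an admissible $\Delta$ such that $X$ and
$X(\Delta)$ have the same prime divisors, except possibly for invariant
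divisors which dominate $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Rosenlicht's theorem, an invariant open subset of $X$ has a
geometric quotient. Its generic fiber $O$ is a $K$-form of $S/H$, where
$H$ is $U_n$, $T$ or $N$. These forms are classified by
$H^1(K,N_S(H)/H)$, and $N_S(H)/H$ is $\mathbb G_m$, $\ZZ/2$ or trivial,
respectively. So there is a single form in the first and in the last
case. In the second case the forms are the quadrics $\{q=g\}$ with
$g\in K^*/K^{*2}$. Thus the ring of regular functions on $O$ is one of
the algebras $A$.

(2) The set $\{\nu\geq r\}\subset A$ is an $S$-submodule. It is
therefore of the form $\bigoplus M_m\otimes K_m$ with $\CC$-subspaces
$K_m\subset K$, and $f\in K_m$ if and only if $\nu(\xi^mf)\geq r$.

(3) Let $\nu_c$ be the valuation of the divisor over $c$, scaled so
that it extends $\ord_c$. It is invariant. Put $\delta_c:=-\nu_c(\xi)$,
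which is zero for almost all $c$, and $\Delta:=\sum\delta_c\,c$. In the
quadric type, $g$ lies in the $\CC$-span of $M_1\cdot M_1$, so
$\ord_cg\geq-2\delta_c$. In the Veronese type the same is true for $1$
in place of $g$, because the invariant quadratic form on $V_4$ does not
vanish at the $T$-fixed vector $u^2v^2$. Hence $\Delta$ is admissible.

Let $\nu'_c$ be the valuation of the fiber of $X(\Delta)$ over $c$,
scaled in the same way. Since $\Spec_C\mathcal A$ is normal,
$\{\nu_c'\geq0\}\subset A$ is the stalk of $\mathcal A$ at $c$. This
forces $\nu'_c(\xi)=-\delta_c$, and (2) gives $\nu_c'=\nu_c$. Finally,
the non-invariant prime divisors of either variety are the prime
divisors of $O$.
\end{proof}

\begin{prop}[Characterization of the Degenerations]\label{prop:curve}
Theorems~\ref{thm:general} and \ref{thm:terminal} hold if $Y$ is a
curve.
\end{prop}
\begin{proof}
If $S$ acts non-trivially on $Y$, then $Y=S/B$ and
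lemma~\ref{lem:bundle} applies, with $W$ a point. In the terminal case
$Z\cong\PP^2$. Conversely, every $\PP^2$-bundle over $\PP^1$ splits, so
the action of $S$ on $\PP^1$ lifts to it.

Now let $S$ act trivially on $Y=C$. If the general orbit were a curve,
lemma~\ref{lem:fix} would give two disjoint horizontal divisors
$\{\mathrm{pt}\}\times X^B$. This is impossible, since both would be
ample on the 2-dimensional fibers. Thus the general fiber has a dense
orbit, and $\CC(X)^S=\CC(C)$. By lemma~\ref{lem:hom}(1) we may apply
lemma~\ref{lem:two}(3), and we obtain a divisor $\Delta$.

The function $\xi$ has a pole on the generic fiber, so $X$ contains an
invariant horizontal prime divisor. Let $E$ be any such divisor. It is
$\phi$-ample, so its complement in the generic fiber is affine. Hence
some element of $A$ has a pole along $E$. As $\nu_E$ is trivial on $K$,
lemma~\ref{lem:two}(2) shows that $\nu_E(\xi)<0$, and then that $\nu_E$
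is a positive multiple of $\nu_D$. Therefore $X\dashrightarrow
X(\Delta)$ is an isomorphism in codimension one. By
lemma~\ref{lem:hom}(2) it is an isomorphism.

In the quadric type, $g$ is not a square. Otherwise a line in the
generic fiber would give a horizontal divisor which is not
$\phi$-ample. The terminal cases are given by lemma~\ref{lem:sing} and
\eqref{eq:local}, where we put $\mathcal L=\OO(\Delta)$ and regard $g$
as a section of $\mathcal L^2$.
\end{proof}

\section{Minimal Models over Surfaces}

Let $\phi:X\to Y$ be as in theorem~\ref{thm:general}, with $Y$ a
surface. By lemma~\ref{lem:hom}(1) all fibers are curves, and the
general one is $\PP^1$.

\begin{lem}\label{lem:product}
If $S$ acts trivially on $Y$, then $X\cong Y\times\PP^1$. Such a
product is relatively minimal if and only if $Y$ is $\QQ$-factorial,
and it is terminal if and only if $Y$ is smooth.
\end{lem}
\begin{proof}
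Lemma~\ref{lem:fix} gives $X\cong\PP^1\times X^B$. The induced map
$X^B\to Y$ is finite with connected fibers, hence an isomorphism. The
other assertions are clear.
\end{proof}

\begin{assumption}\label{ass:surf}
For the rest of this section, $S$ acts non-trivially on $Y$.
\end{assumption}

Let $\LL_m$ be the projective line on which $U$ acts trivially and
$\mathrm{diag}(\lambda,\lambda^{-1})$ acts by $y\mapsto\lambda^my$. Let
$\LL_*$ be the projective line with the standard action of $B$,
generated by $y\mapsto\lambda^2y$ and $y\mapsto y+s$. The smooth
projective $S$-surfaces are listed in \cite{Mab}. The only negative
curves on them are the negative sections of the $\Sigma_n$. By
equivariant resolution, $Y$ is therefore one of the following.
\begin{itemize}
\item A ruled surface $S\times_BW$. Here $W$ is a curve $C$ with
trivial action, or $\LL_n$ with $n\geq1$, or $\LL_*$. This gives
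$\PP^1\times C$, $\Sigma_n$, and $\Sigma_0$ with the diagonal action.
We write $t$ for the coordinate on $\LL_n$ or $\LL_*$. The negative
section of $\Sigma_n$ is $t=0$, and the diagonal of $\Sigma_0$ is
$t=\infty$.
\item The cone $\PP(1,1,n)$, $n\geq1$, obtained by contracting the
negative section of $\Sigma_n$. For $n=1$ this is $\PP^2$ with a fixed
point.
\item The plane $\PP(V_2)$, whose orbits are $S/N$ and a conic.
\end{itemize}

\subsection{The Construction of the Weighted Bundles}

Let $W$ be a smooth projective curve, and let $\tau$ be a local
parameter at $\omega\in W$. A \emph{fiber valuation} at $\omega$ is an
extension of $\ord_\omega$ to $\CC(W)(y)$ whose residue field is
transcendental over $\CC$. Up to scaling, these are the valuations of
the curves over $\omega$ in birational models of $W\times\PP^1$.

We use their standard description by Puiseux expansions; see
\cite[ch.~4]{FJ}. Every fiber valuation has the form
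\[
\nu[f,r]:\ h\longmapsto\ord_\tau h\bigl(\tau,\,f(\tau)+\theta\tau^r\bigr),
\]
where $r\in\QQ$, $f$ is a finite $\CC$-linear combination of rational
powers of $\tau$, and $\theta$ is an indeterminate. The valuation
determines $r$. It determines $f$ up to terms of order at least $r$ and
up to the finitely many Galois conjugates. Call the valuation
\emph{integral} if it can be written with $r$ and all exponents of $f$
in $\ZZ$. Evaluating it on $y$ minus the truncations of $f$ shows that
this holds if and only if its value group is $\ZZ$.

\begin{lem}\label{lem:surface}
For each $\omega\in W$ choose a finite non-empty set of fiber
valuations, equal to $\{\nu[0,0]\}$ for almost all $\omega$.
\begin{enumerate}
\item There is a unique normal projective model $Z\to W$ of
$\CC(W)(y)$ whose fiber components have exactly these valuations.
\item If $B$ acts on both factors of $W\times\PP^1$ and preserves the
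chosen collection, then $B$ acts on $Z$.
\item The model $Z\to W$ is relatively minimal if and only if all sets
have one element. In that case, $Z$ is smooth if and only if all the
valuations are integral. It is then a $\PP^1$-bundle with local fiber
coordinates $(y-f)/\tau^r$.
\end{enumerate}
\end{lem}
\begin{proof}
Blow up centers of the chosen valuations, starting from $W\times\PP^1$,
until all of them are curves. The other fiber components form proper
subsets of fibers of a $\PP^1$-fibration. They can therefore be
contracted to a projective surface \cite{Artin}. Uniqueness holds,
even locally over $W$, by Zariski's main theorem. In (2), the connected
group $B$ fixes each of the finitely many valuations involved. So only
fixed points are blown up, and the action descends under the
contraction.

The first claim of (3) follows from lemmas~\ref{lem:hom} and
\ref{lem:crit}. If $Z$ is smooth, its irreducible fibers are reduced,
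because there is a section. Thus the valuations are integral.
Conversely, an integral $\nu[f,r]$ becomes $\nu[0,0]$ in the coordinate
$(y-f)/\tau^r$, and uniqueness shows that $Z$ is a product near
$\omega$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
 & W & F & \text{valuations at the $B$-fixed points of $W$}\\ \hline
\text{(a)} & C & \LL_0 & \text{arbitrary}\rule{0pt}{11pt}\\[2pt]
\text{(b)} & C & \LL_m,\ m\neq0 & \nu[0,r]\\[2pt]
\text{(c)} & C & \LL_* & \nu[0,r],\quad r\leq0\\[2pt]
\text{(d)} & \LL_n & \LL_m & \nu[at^{m/n},r]\\[2pt]
\text{(e)} & \LL_n & \LL_* & \nu[at^{2/n},r],\quad r\leq0\\[2pt]
\text{(f)} & \LL_* & \LL_m & \nu[at^{m/2},r],\quad r\leq1-\frac m2\ \text{ if } am\neq0
\end{array}
\]
\caption{The weighted bundles. The numbers $a\in\CC$ and $r\in\QQ$
depend on the fixed point.}\label{tab}
\end{table}

\begin{lem}\label{lem:table}
Let $(W,F)$ be a pair in table~\ref{tab}, and let $y$ be the coordinate
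on $F$. The $B$-invariant fiber valuations of $W\times F$ are exactly
those in the last column.
\end{lem}
\begin{proof}
We may assume that all terms of $f$ have order less than $r$. Since $B$
is connected, it cannot permute the conjugates of $f$. So $\nu[f,r]$ is
invariant if and only if $B$ preserves the branch $y=f$ modulo terms of
order at least $r$.

For $T$ this means that every term of $f$ has the same weight as $y$.
This gives the form of $f$ in each row. The group $U$ acts trivially in
rows (a), (b) and (d). In rows (c) and (e) it replaces $f$ by $f+s$,
which gives the condition $r\leq0$. In row (f) the fixed point is
$t=\infty$, we have $\tau=1/t$, and $U$ replaces $f(t)$ by $f(t-s)$. If
$ams\neq0$, the difference of these two series has order $1-m/2$.
\end{proof}

Choose a row of the table, and choose one of the listed valuations at
each of finitely many fixed points of $W$. At all other points take
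$\nu[0,0]$. Lemma~\ref{lem:surface} gives a $B$-surface $Z$. By
lemma~\ref{lem:bundle}, $S\times_BZ\to S\times_BW$ is a relatively
minimal model. We call it a \emph{weighted bundle}.

\subsection{The Characterization of the Weighted Bundles}

\begin{prop}\label{prop:ruled}
Let $W$ be $C$, $\LL_n$ or $\LL_*$, and let $Z\to W$ be an equivariant
morphism from a normal projective $B$-surface, with general fiber
$\PP^1$. Over an invariant dense open subset of $W$, the surface $Z$ is
equivariantly isomorphic to $W\times F$ for a pair in table~\ref{tab}.
Consequently, every relatively minimal model over $S\times_BW$ is a
weighted bundle.
\end{prop}
\begin{proof}
Let $W=C$. By Tsen's theorem the generic fiber is the projective line
over $\CC(C)$. The split torus $T$ acts on it by $y\mapsto\lambda^my$
in a suitable coordinate. Suppose that $U$ acts non-trivially. Its
image is normalized by $T$, so after inverting $y$ if necessary we have
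$m=2$, and $U$ acts by $y\mapsto y+hs$ with $h\in\CC(C)^*$. Now replace
$y$ by $y/h$.

In the other cases $W$ has an open orbit $B/H$, with $H=U_n$ or $H=T$.
Over this orbit, $Z$ is $B\times_H\PP^1$. The action of $H$ on $\PP^1$
extends to $B$. Indeed, if its image is diagonalizable, it is the
restriction of some $\LL_m$. Otherwise $H=U_n$, and we may assume that
$U$ acts by $y\mapsto y+s$. A generator $\zeta$ of $\mu_n$ then acts by
a map $y\mapsto\zeta^2y+b$ of finite order. After a translation we have
$b=0$, and the action is the restriction of $\LL_*$. In both cases
$B\times_HF\cong B/H\times F$.

The last assertion follows from lemmas~\ref{lem:bundle},
\ref{lem:surface} and \ref{lem:table}.
\end{proof}

\subsection{Models over Cones}\label{sec:cones}

Let $Y=\PP(1,1,n)$, with fixed point $o$. It is covered by the affine
cone $\CC^2/\mu_n$ and by $Y\setminus\{o\}=S\times_B(\LL_n\setminus\{0\})$.
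Take a weighted bundle from row (d) or (e) and restrict it to
$Y\setminus\{o\}$. Over the open orbit it is $S\times_{U_n}F$, and
there it agrees with
\begin{equation}\label{eq:vertex}
(\CC^2\times\PP^1)/\mu_n\longrightarrow\CC^2/\mu_n .
\end{equation}
In row (d), $\zeta\in\mu_n$ acts by $(v,y)\mapsto(\zeta v,\zeta^{-m}y)$,
and $S$ acts on the first factor. In row (e), $\mu_n$ acts on the first
factor only, and $S$ acts on both.

Glue the two pieces. On each of them the anticanonical divisor is
$\QQ$-Cartier and relatively ample, so the result is projective. It is
relatively minimal by lemma~\ref{lem:crit}, and we call it a
\emph{blown-down bundle}. It depends only on $n$, on $F$ and on the
valuation at $t=\infty$.

\begin{prop}\label{prop:cone}
Every relatively minimal model over $\PP(1,1,n)$ is a blown-down
bundle.
\end{prop}
\begin{proof}
The normalization of the main component of $X\times_Y\Sigma_n$ has the
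form $S\times_BZ$, and the fiber of $Z$ over $t=\infty$ is irreducible.
By proposition~\ref{prop:ruled} and lemma~\ref{lem:table}, $X$ agrees
over $Y\setminus\{o\}$ with a blown-down bundle. The fibers over $o$
are curves, so lemma~\ref{lem:hom}(2) applies.
\end{proof}

\subsection{Models over the Plane without Fixed Point}\label{sec:plane}

Let $\kappa:\Sigma_0\to Y=\PP(V_2)$ be the quotient by the involution
$\iota$ that exchanges the factors. Choose an action of $N$ on $\PP^1$,
and a coordinate in which $T$ acts as on $\LL_m$. Choose also a
valuation $\nu$ from row (f). The weighted bundle of $\nu$ contains
$S\times_T\LL_m$ as the preimage of the open orbit. Let $\sigma$ be the
covering involution of $S\times_T\LL_m\to S\times_N\PP^1$. It commutes
with $S$ and lies over $\iota$.

Composing the projection of this weighted bundle with $\iota$ gives a
second relatively minimal model over $\Sigma_0$. Over the open orbit,
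$\sigma$ identifies it with $S\times_T\LL_m$. It is thus the weighted
bundle of a valuation $\nu'$ from row (f), possibly equal to $\nu$, and
$\sigma$ exchanges the divisors defined by $\nu$ and $\nu'$. Let $Z'$
be the surface whose fiber over $t=\infty$ has the components
$\{\nu,\nu'\}$, and put $X':=S\times_BZ'$.

On $X'$, the map $\sigma$ is an isomorphism in codimension one. It is
in fact regular. To see this, compose the projection of $X'$ with
$\iota$ and write the resulting variety over $\Sigma_0$ as
$S\times_BZ''$. Then $\sigma$ is induced by a birational map
$Z'\dashrightarrow Z''$ of normal projective surfaces which contracts
no curve in either direction. Such a map is an isomorphism.

In $X'/\sigma\to Y$ the preimage of the conic is irreducible. So this
is a relatively minimal model by lemma~\ref{lem:crit}. We call it a
\emph{quotient bundle}.

\begin{prop}\label{prop:plane}
Every relatively minimal model over $\PP(V_2)$ is a quotient bundle.
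\end{prop}
\begin{proof}
Over the open orbit, $X$ is $S\times_N\PP^1$ for some action of $N$.
The normalization $X'$ of $X\times_Y\Sigma_0$ has the form
$S\times_BZ'$, and $X=X'/\sigma$. The preimage of the conic in $X$ is
irreducible, so $\sigma$ permutes the divisors of $X'$ over the
diagonal transitively. By lemma~\ref{lem:table} they come from
valuations in row (f). Hence $Z'$ is the surface constructed above.
\end{proof}

This proves theorem~\ref{thm:general} for $\dim Y=2$.

\subsection{The Terminal Models}\label{sec:term}

We first identify three families of bundles in terms of
table~\ref{tab}.

\begin{example}[Twisted bundles]\label{ex:twist}
Let $Y$ be $\PP^1\times C$, $\Sigma_n$ with $n\geq1$, or $\PP^2$ with a
fixed point. Let $\pi:Y\dashrightarrow\PP(V_1)$ be the equivariant
projection. It is regular along any invariant effective divisor
$\Theta$. Put
\[
\mathcal E_\Theta:=\ker\bigl(V_1\otimes\OO_Y\to\pi^*\OO(1)|_\Theta\bigr).
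\]
Let $e_1,e_2$ be the standard basis of $V_1$. Near a point of $W$ at
which $\Theta$ has multiplicity $k$, the restriction of $\mathcal
E_\Theta$ to $W$ has the basis $e_1,\tau^ke_2$. Hence the \emph{twisted
bundle} $\PP(\mathcal E_\Theta)$ has $F=\LL_*$ and the valuations
$\nu[0,-k]$.
\end{example}

\begin{example}[Schwarzenberger bundles]\label{ex:schw}
For $k\geq1$ consider $\PP(\kappa_*\OO(k,0))\to\PP(V_2)$. Over a
general point $\kappa(p_1,p_2)$ the vector bundle has the fiber
$\OO(k)_{p_1}\oplus\OO(k)_{p_2}$. So its pull-back to $\Sigma_0$
belongs to row (f), with $m=2k$. The involution $\sigma$ exchanges the
sections $y=0$ and $y=\infty$, and it is the identity over the
diagonal. Therefore these two sections meet.
\end{example}

\begin{example}[Singular bundles]\label{ex:toric}
Divide $(\CC^3\setminus\{0\})\times(\CC^2\setminus\{0\})$ by the action
\[
(\alpha,\beta)\cdot(x_1,x_2,x_3;y_0,y_1)
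=(\alpha x_1,\alpha x_2,\alpha^nx_3;\beta y_0,\alpha^e\beta y_1)
\]
of $(\CC^*)^2$, and let $S$ act on $(x_1,x_2)$. The quotient is a
projective toric variety over $\PP(1,1,n)$. If $e=-m-nr$, then over the
line $x_2=0$ we can use $t=x_1^n/x_3$ and $y=x_1^mx_3^ry_1/y_0$. This
shows that we have the blown-down bundle with $F=\LL_m$ and the
valuation $\nu[0,r]$. For $n=1$ it is a split bundle over $\PP^2$. For
$n=2$ and odd $e$ we call it a \emph{singular bundle}. Its only
singularities are two points of type $\frac12(1,1,1)$, which are
terminal.
\end{example}

\begin{prop}\label{prop:termsurf}
Theorem~\ref{thm:terminal} holds if $Y$ is a surface.
\end{prop}
\begin{proof}
All the listed fibrations are Mori fiber spaces with a non-trivial
$S$-action. For the split bundles, note that line bundles on a smooth
projective $S$-variety can be linearized. Conversely, let $X$ be
terminal. By lemma~\ref{lem:product} we may work under
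assumption~\ref{ass:surf}.

\emph{Step 1: $Y$ is ruled.} By lemmas~\ref{lem:bundle} and
\ref{lem:surface}, all valuations are integral and $Z\to W$ is a
$\PP^1$-bundle. In row (a), $X=\PP^1\times Z$.

If $Z$ has two disjoint $B$-stable sections, then $X$ splits. This is
the case in row (b), where we take $y=0$ and $y=\infty$. It is also the
case in row (d). There $Z$ is a Hirzebruch surface on which $B$ acts
through a torus, and a maximal torus of $\Aut^0(Z)$ stabilizes two
disjoint sections.

In row (e), the term $at^{2/n}$ can be dropped at $t=0$, since its
order there is positive and $r\leq0$. At $t=\infty$, integrality allows
us to drop it unless $n\leq2$. For $n\leq2$ the substitution $y\mapsto
y-at^{2/n}$ commutes with $B$. It removes the term at $t=\infty$ and
does not change the valuation at $t=0$. So in rows (c) and (e) all
valuations have the form $\nu[0,-k]$ with $k\geq0$, and $X$ is a
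twisted bundle.

In row (f) we may assume that $m\geq0$, by inverting $y$. If $m=0$, a
translation of $y$ makes $a=0$. Whenever the term $at^{m/2}$ can be
dropped, the sections $y=0$ and $y=\infty$ are disjoint and $X$ splits.
Otherwise $m=2k>0$, $a\neq0$ and $-k<r\leq1-k$. Then $r=1-k$, and
rescaling $y$ gives the valuation $\nu[t^k,1-k]$. Hence for each
$k\geq1$ there is at most one terminal model $X_k$ with $m=2k$ in which
the two sections meet. By example~\ref{ex:schw} it is the pull-back of
the $k$-th Schwarzenberger bundle.

\emph{Step 2: $Y=\PP(1,1,n)$.} The valuation at $t=\infty$ is again
integral. Suppose that $n\geq2$. In \eqref{eq:vertex} the group $\mu_n$
acts freely in codimension one. It has two fixed points with weights
$(1,1,b)$ and $(1,1,-b)$, where $0\leq b<n$. If $b=0$, then $X$ is
singular along a curve. Otherwise the Reid--Tai criterion
\cite[\S4]{Reid} gives $2+b>n$ and $2+(n-b)>n$. So $n=2$ and $b=1$, and
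we are in row (d) with $m$ odd. By integrality the valuation is
$\nu[0,r]$, and $X$ is a singular bundle by example~\ref{ex:toric}.

If $n=1$, the substitution $y\mapsto y-f$ commutes with $B$, so we may
assume that $f=0$. Then $X$ is split in row (d) and twisted in row (e).

\emph{Step 3: $Y=\PP(V_2)$.} There are no fixed points, so $X$ is
smooth. The preimage of the conic is an irreducible homogeneous bundle
over $S/B$, so all fibers of $\phi$ are irreducible. The preimage of a
general line is a smooth surface with irreducible fibers, hence a
$\PP^1$-bundle. The line meets both orbits, so every scheme-theoretic
fiber of $\phi$ is $\PP^1$, and $\phi$ is smooth. Thus
$X'=X\times_Y\Sigma_0$ is a terminal model from row (f), and $\sigma$
is the identity over the diagonal.

If $m=0$, then $N$ acts on $\PP^1$ through $N/T$ and has a fixed point.
This gives an equivariant rational section of $\phi$. It is regular,
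because its points of indeterminacy would be fixed. Hence $X$ is the
projectivization of an extension of line bundles, and on $\PP^2$ such
an extension splits.

If $m\neq0$, then the elements of $N\setminus T$ exchange $0$ and
$\infty$. So $\sigma$ exchanges the two sections, and they meet over
the diagonal. By step~1, $X'\cong X_k$ for some $k$. Two equivariant
automorphisms of $X_k$ over $\iota$ differ by one over the identity.
The latter has the form $y\mapsto by$, since it commutes with $T$. It
preserves $\nu[t^k,1-k]$, so $b=1$. Therefore $\sigma$ is the
involution of example~\ref{ex:schw}, and $X=X_k/\sigma$ is a
Schwarzenberger bundle.
\end{proof}

\section{Minimal Models over a Point}

\subsection{The Construction of the Compactifications}\label{sec:comp}

Write the elements of $S$ as
$\bigl(\begin{smallmatrix}a&b\\u&v\end{smallmatrix}\bigr)$ and let $S$
act by left translation. Then $\CC[S]^U=\CC[u,v]$ and
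$\CC[S]=\bigoplus_mV_m\otimes\CC[u,v]_m$. Right translations act on
$\PP^1=\Proj\CC[u,v]$. The following lemma is due to Luna and Vust
\cite{LV}. We recall the argument in order to fix the normalization.

\begin{lem}\label{lem:LV}
For $p\in\PP^1$ and rational $\varepsilon\in[0,2]$ there is a unique
left invariant valuation $\nu_{p,\varepsilon}$ of $\CC(S)$ such that
\[
\nu_{p,\varepsilon}(f)=-m+\varepsilon\mult_pf
\qquad\text{for all }0\neq f\in\CC[u,v]_m .
\]
Every non-trivial left invariant valuation is a positive multiple of
one of these.
\end{lem}
\begin{proof}
As in lemma~\ref{lem:two}(2), an invariant valuation $\nu$ is
determined by its values on binary forms, and hence by its values on
linear forms. After a right translation we may assume that
$\nu(u)=-\beta$, and that all linear forms not proportional to $u$ have
the same value $-\alpha\leq-\beta$. By invariance, $\nu(a)=\nu(u)$ and
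$\nu(b)=\nu(v)$. The relation $av-bu=1$ gives $\alpha+\beta\geq0$. So
either $\nu$ is trivial, or we can scale it such that $\alpha=1$ and
$\beta=1-\varepsilon$ with $0\leq\varepsilon\leq2$.

For existence, give $a,u$ the weight $1-\varepsilon$ and $b,v$ the
weight $1$. This defines a left invariant filtration of $\CC[S]$. The
degree of a function is attained by its representative without
monomials divisible by $av$. The leading form of $av-bu-1$ is
irreducible, so the associated graded ring is a domain. Hence minus the
degree is a valuation, and it has the required values.
\end{proof}

Let $\Gamma<S$ be a finite group acting from the right. Let $k$ be the
cardinality of the orbit of $p$, and let $f_p$ be a form of degree $k$
vanishing on this orbit. Assume that $\varepsilon<k$, write
$\nu=\nu_{p,\varepsilon}$, and let $j$ be the denominator of
$\varepsilon$. Define
\[
R:=\bigoplus_{d\geq0}\bigl\{f\in\CC[S]^\Gamma: j\nu(f)\geq-d\bigr\}\,w^d .
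\]
A $\Gamma$-invariant form of multiplicity $i$ at $p$ is divisible by
$f_p^i$. It follows that
\[
R^U=\CC\bigl[\,w,\ uw^j,\ vw^j,\ f_p\,w^{j(k-\varepsilon)}\bigr]^\Gamma .
\]
This algebra is generated by finitely many elements of positive degree,
and the $S$-modules spanned by them generate $R$. We set
$X(\Gamma,p,\varepsilon):=\Proj R$.

Extend $j\nu$ to the valuation $\tilde\nu(\sum f_dw^d)=\min(j\nu(f_d)+d)$.
Then $R$ is the intersection of $\CC[S]^\Gamma[w]$ with the valuation
ring of $\tilde\nu$, so $R$ is normal. The ideal $wR=\{\tilde\nu>0\}$
is prime. Thus $X(\Gamma,p,\varepsilon)$ is a normal projective
compactification of $\{w\neq0\}=S/\Gamma$. Its boundary is a single
prime divisor, whose valuation is a multiple of $\nu$.

Since $\Cl(S/\Gamma)$ is finite, lemma~\ref{lem:crit} shows that
$X(\Gamma,p,\varepsilon)$ is $\QQ$-factorial of Picard number one. The
wedge product of three fundamental vector fields is a non-zero
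anticanonical section which vanishes along the boundary. So the
anticanonical divisor is ample.

\subsection{The Construction of the Blown-Down Degenerations}\label{sec:down}

Consider $\phi:X(\Delta)\to C=\PP^1$ as in section~\ref{sec:deg}, with
$\deg\Delta>0$, and put $H:=D+\phi^*\Delta$. Let $H'$ and $D'$ be the
pull-backs of $H$ and $D$ to $X(\pi^*\Delta)$. The elements of $M_1w$
are sections of $\OO(H')$ without common zero on $D'$. Since
$\pi^*\Delta$ is ample, a multiple of $H'$ has no base points outside
of $D'$ either. Hence $H'$ is semiample.

As $D'$ is relatively ample, $H'$ is positive on all curves not
contained in $D'$. On $D'=C'\times\PP^1$ it is the pull-back of
$\OO(n)$ from the second factor. Dividing the associated contraction by
$G$, we obtain an equivariant birational morphism
$X(\Delta)\to\overline X(\Delta)$ to a normal projective variety. It
contracts $D$ to $\PP^1$ and is an isomorphism elsewhere.

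The rank of $\Cl(\overline X(\Delta))=\Cl(X(\Delta))/\ZZ D$ equals the
rank of the class group of the generic fiber of $\phi$. It is therefore
one, except in the quadric type with $g$ a square. So if $X(\Delta)$ is
a degeneration, then $\overline X(\Delta)$ is $\QQ$-factorial of Picard
number one.

To find its canonical class, let $\Phi$ be a fiber of $\phi$ and write
$-(K_{X(\Delta)}+D)\equiv\alpha H+\beta\Phi$. On a general fiber, $D$
is a smooth rational curve of self-intersection $n$, so $\alpha=2/n$.
A contracted curve $\ell=C\times\{\mathrm{pt}\}\subset D$ has
$H.\ell=0$ and $\Phi.\ell=1$. By lemma~\ref{lem:sing}, the different on
$D$ has the coefficient $1-1/e_c$ over $c$. Adjunction gives
$\beta=2-\sum(1-1/e_c)$. On $\overline X(\Delta)$ the class $H$ becomes
$(\deg\Delta)\Phi$. Altogether, we obtain a relatively minimal model
over a point exactly if
\begin{equation}\label{eq:fano}
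\deg\Delta>0\qquad\text{and}\qquad
\frac2n\deg\Delta+2>\sum_c\Bigl(1-\frac1{e_c}\Bigr).
\end{equation}
These are the \emph{blown-down degenerations}.

\subsection{The Characterization of the Fano Varieties}

\begin{prop}\label{prop:point}
Theorems~\ref{thm:general} and \ref{thm:terminal} hold if $Y$ is a
point.
\end{prop}
\begin{proof}
Since $\rho(X)=1$, the general orbit is not a curve by
lemma~\ref{lem:fix}. If $X$ is unirational, then numerically trivial
line bundles are torsion, and $\Cl(X)$ has rank one. As $S$ has no
non-trivial characters, a rational function with invariant divisor is
invariant. So in the unirational case we have:
\begin{itemize}
\item[$(*)$] For two distinct invariant prime divisors $E$ and $E'$
there is a non-constant invariant function with divisor $iE-i'E'$,
where $i,i'>0$.
\end{itemize}

\emph{Step 1: There is an open orbit $S/\Gamma$.} The orbit is affine,
so its complement has pure codimension one. By $(*)$ it is a single
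prime divisor $E$. The valuation of $E$ has finitely many extensions to
$\CC(S)$, and they are invariant because $S$ is connected. By
lemma~\ref{lem:LV}, one of them is a multiple of some
$\nu_{p,\varepsilon}$. The non-constant regular function
$f_p^{|\Gamma|}$ on $S/\Gamma$ has a pole along $E$, and hence
$\varepsilon<k$. Now $X\cong X(\Gamma,p,\varepsilon)$ by
lemma~\ref{lem:hom}(2).

\emph{Step 2: The general orbit is a surface.} Write
$\CC(X)^S=\CC(C)$. We first show that $C$ is rational. Choose a
resolution $\mu:\tilde X\to X$ on which $X\dashrightarrow C$ becomes a
morphism $\psi$. Since $\rho(X)=1$, this morphism does not descend to
$X$. So some $\mu$-contracted curve $\ell$ dominates $C$.

Let $\mathcal L\in\Pic^0(C)$. As $X$ is $\QQ$-factorial, a power of
$\psi^*\mathcal L$ has the form $\mu^*\mathcal M\otimes\OO(E)$ with $E$
exceptional. The divisor $E$ is numerically trivial over $X$, so $E=0$
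by the negativity lemma. Restricting to $\ell$ and taking norms shows
that $\mathcal L$ is torsion. This holds for every $\mathcal L$, so
$C\cong\PP^1$. By lemma~\ref{lem:two}(1), $X$ is rational.

A function on $C$ whose only zero is $c$ must vanish along some divisor
of $X$. So over each $c\in C$ there lies a prime divisor, and all such
divisors are invariant. Conversely, by $(*)$, every invariant prime
divisor is the whole zero set of a function in $\CC(C)$. It therefore
lies over a point $c$, and it is the only prime divisor over $c$.

By lemma~\ref{lem:two}(3), $X$ is isomorphic in codimension one to
$X(\Delta)\setminus D=\Spec_C\mathcal A$ for an admissible $\Delta$. In
particular $H^0(\PP^1,\mathcal A)=\CC$, which forces $\deg\Delta>0$.
Lemma~\ref{lem:hom}(2) gives $X\cong\overline X(\Delta)$. Since
$\Cl(X)$ has rank one and $-K_X$ is ample, section~\ref{sec:down} shows
that $X(\Delta)$ is a degeneration and that \eqref{eq:fano} holds.

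\emph{Step 3: The terminal case.} If $X$ is terminal and the general
orbit is a surface, then $X$ is $\PP^3$, the smooth quadric,
$\PP(1,1,1,2)$ or $\PP(1,1,2,3)$. This is \cite[thm.~1.1]{KebB}, where
quasihomogeneity is not assumed.

If there is an open orbit, then every non-zero invariant effective
divisor has the boundary $E$ as its support. By lemma~\ref{lem:fix}(1)
there are no fixed points, so a terminal $X$ is smooth. By
\cite[thm.~1.1.2]{KPS}, the smooth Fano threefolds of Picard number one
with non-solvable $\Aut^0$ are $\PP^3$, the quadric, the quintic del
Pezzo threefold and the Mukai--Umemura threefold. Conversely, all six
varieties are Mori fiber spaces over a point with a non-trivial
$S$-action; see \cite{KebA,KebB}.
\end{proof}

This completes the proof of both theorems.

\section{The Quasihomogeneous Models}\label{sec:qh}

\begin{proof}[Proof of corollary~\ref{cor:qh}]
Suppose that a connected linear algebraic group has an open orbit on
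$X$. Then it has one on $Y$ and on $C$, which gives (1) and (2). The
points in (3) are those where the fiber of $X\to C$ differs from the
general one. It is a quadric cone, $\PP(1,1,4)$, or, for a twisted
bundle, $S\times_B\LL_2=\Sigma_2$ in place of $\Sigma_0$. These points
are fixed, so there are at most two of them.

Conversely, assume (1)--(3). The products $Y\times\PP^1$ and the smooth
Fano threefolds are quasihomogeneous. The weighted projective spaces,
the $\PP^2$-bundles, the products $\PP^1\times Z$, the split bundles
and the singular bundles are toric. On the twisted bundles over
$\Sigma_n$, $n\geq1$, and over $\PP^2$, the group $S$ has an open
orbit, because the isotropy group of a general point of $Y$ has an open
orbit in the fiber. The same holds for the Schwarzenberger bundles and
their pull-backs.

In the remaining three cases $S$ has an open orbit in the general fiber
of $X\to C=\PP^1$. Choose a coordinate $t$ on $C$ such that the points
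in (3) lie in $\{0,\infty\}$. The action of $\CC^*$ on $t$ lifts to the
Veronese degenerations and to the twisted bundles, since it preserves
$\Delta$ and $\Theta$. For a quadric degeneration we may change the
function $g\in K$ by a square and assume that $g=t$. Then $\Delta$ is
supported in $\{0,\infty\}$, and the action
$(t,x,y,z)\mapsto(\lambda^2t,\lambda x,\lambda y,\lambda z)$ preserves
$\mathcal R$. In each case $S\times\CC^*$ has an open orbit.
\end{proof}

\begin{prop}
Let $X=\PP(\mathcal E_\Theta)$ be the twisted bundle over $\PP^1\times
C$, where $C=\PP^1$ and
$\Theta=k\,(\PP^1\times\{0\})+l\,(\PP^1\times\{\infty\})$ with $k\geq1$
and $l\geq0$. Then $X$ satisfies the hypotheses of
\cite[thm.~1.1]{KebA}, but it is not isomorphic to any variety listed
there.
\end{prop}
\begin{proof}
The variety $X$ is a smooth Mori fiber space of Picard number three,
and $S\times\CC^*$ acts on it with an open orbit. The listed varieties
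of Picard number three are split bundles over Hirzebruch surfaces,
which are toric, and the diagonally twisted bundles of \cite{KebA}, on
which $SL_2$ has an open orbit.

The fiber of $X\to C$ over $0$ is $\Sigma_2$, whereas the general fiber
is $\Sigma_0$. So every action of $SL_2$ on $X$ fixes $0\in C$. It is
therefore trivial on $C$ and has no open orbit. If $X$ were toric, a
one-dimensional subtorus would act along the fibers of
$X\to\PP^1\times C$, and this bundle would split. But for a split
bundle all fibers over $C$ are isomorphic.
\end{proof}

\end{document}
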